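# Two saddles and six tunnels: a short proof of Kobayashi's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every unknotting tunnel of a nontrivial two-bridge knot is isotopic to one of the six standard tunnels. We show that the genus two Heegaard surface of the tunnel can be made to contain the bridge sphere minus four discs. Both surfaces have Euler characteristic −2, so the rest of the Heegaard surface consists of two annuli. There are only six ways to place them.

## 1. Introduction

Let $K\subset S^3$ be a nontrivial two-bridge knot with exterior $E$. Fix a bridge sphere $P$. It splits $S^3$ into balls $B_+$ and $B_-$, each meeting $K$ in two trivial arcs, the *bridges*. An *unknotting tunnel* is an arc $\sigma$ with $\sigma\cap K=\partial\sigma$ such that the exterior of a regular neighbourhood $N(K\cup\sigma)$ is a handlebody. Two tunnels are *isotopic* if their intersections with $E$ are ambient isotopic in $E$.

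There are six standard unknotting tunnels.

* The *upper* and *lower* tunnels $\tau_\pm\subset B_\pm$ join the two bridges in $B_\pm$, forming a letter H of which $B_\pm$ is a regular neighbourhood.
* Each of the four bridges $b$ has a *dual* tunnel $\rho_b$. If $b'$ is the other bridge in the same ball $B_\pm$, then $\rho_b$ leaves $b'$, follows $\tau_\pm$, circles once around $b$, and returns along $\tau_\pm$ to $b'$.

These are the tunnels associated with the four standard genus one 1-bridge positions of $K$; see [Ko, §2].

**Theorem (Kobayashi [Ko]).** *Every unknotting tunnel of a nontrivial two-bridge knot is isotopic to one of these six.*

The coincidences among the six are determined in [MS].

### Previous proofs

I know of three.

1. Kobayashi's 32-page paper [Ko] uses the orbifold Rubinstein–Scharlemann graphic of Kobayashi and Saeki [KS], followed by a long case analysis. It also relies on two other classifications: of genus one 1-bridge positions of two-bridge knots [KS], and of tunnels of torus knots [BRZ].
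2. Goda, Scharlemann and Thompson [GST] use thin position for graphs, with theorems of Gordon–Reid and Thompson, to level any unknotting tunnel. Their 33-page paper gives the theorem when combined with Morimoto's classification of level tunnels [Mo].
3. Lackenby [La] classifies the tunnels of all alternating knots. He develops almost normal surface theory for ideal polyhedral decompositions and then analyses diagrams.

The last two papers prove more general results.

### What is new

The contribution is the proof. It has three short steps and one division into two cases, and it treats torus knots together with all the others. It uses no earlier classification of tunnels, bridge surfaces or Heegaard splittings. It also needs no strong irreducibility, thin position, normal surfaces or branched covers. Beyond elementary topology, its only inputs are the four standard facts in §2.

Several ingredients have precedents. Following the isotopy class of level curves through a family of bridge spheres goes back to Hatcher and Thurston [HT]. Comparing two sweepouts, and seeking a spine of one surface inside the other, are ideas of Rubinstein and Scharlemann [RS]. Levels with two saddles are studied in [BD], [Li] and [JMM]. Heegaard surfaces appear as tubed four-punctured spheres in [La].

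## 2. Preliminaries

The four points of $P\cap K$ are the *punctures*. A simple closed curve in $P-K$ is *essential* if it has two punctures on each side. Otherwise it is *inessential*, and it bounds a unique disc in $P$ with at most one puncture.

A **sheet** is the complement in $P$ of the interiors of four disjoint discs, each containing one puncture in its interior. A sheet has Euler characteristic $-2$, and each of its boundary circles has linking number $\pm1$ with $K$.

Let $\Delta_\pm\subset B_\pm-K$ be the standard properly embedded disc separating the two bridges. The *Heegaard surface* of a tunnel $\sigma$ is $\partial N(K\cup\sigma)$. We use the following facts.

**(A) Curves** (see [HT], [BZ, Ch. 12]). Disjoint essential curves in $P-K$ are isotopic. The geometric intersection number of $\partial\Delta_+$ and $\partial\Delta_-$ is $2p$, where $K$ has type $(p,q)$. The values $p=0,1,2$ give the two-component unlink, the unknot and the Hopf link. So for our knot
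$$i(\partial\Delta_+,\partial\Delta_-)\ge 6.$$

**(B) General position** (Cerf [Ce]). Consider a smooth one-parameter family of functions on a compact surface, each zero and regular on the boundary and positive elsewhere. After an arbitrarily small perturbation away from the boundary, every function in the family is either

* Morse, with at most one pair of critical points sharing a value; or
* Morse except for one birth–death point, with distinct critical values.

**(C) Annuli** (Waldhausen [Wa, §3]). A properly embedded incompressible annulus in $T^2\times[0,1]$ with boundary in $T^2\times\{0\}$ is parallel to an annulus in $T^2\times\{0\}$.

**(D) Tunnels and surfaces** (see [La, §1]). Unknotting tunnels with Heegaard surfaces isotopic in $S^3-K$ are isotopic. The reason is that the compression body between $\partial E$ and the Heegaard surface has a unique nonseparating disc up to isotopy, and the tunnel is its dual arc.

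### The six surfaces

To *tube* a surface along an arc of $K$ joining two of its punctures, remove small discs about these punctures and insert a thin annulus around the arc.

The union $B_+\cup N(K\cap B_-)$ is a regular neighbourhood of $K\cup\tau_+$, and similarly for $\tau_-$. Hence:

> **(I)** The Heegaard surface of $\tau_\pm$ is $P$ tubed along the two bridges in $B_\mp$.

Let $b,b'$ be the bridges in $B_\pm$. Drilling $b$ out of $B_\pm$ leaves a solid torus, which is a regular neighbourhood of $b'\cup\rho_b$. Adding a thinner neighbourhood of the rest of $K$ gives $N(K\cup\rho_b)$. Hence:

> **(II)** The Heegaard surface of $\rho_b$ is $P$ tubed first along $b$, and then along the arc of three consecutive bridges that has $b$ in the middle. The second tube runs through the first.

From now on $Q$ is the Heegaard surface of an arbitrary unknotting tunnel. By (D), it suffices to isotope $Q$ to a surface of type (I) or (II).

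All isotopies of closed surfaces take place in $S^3-K$. A *surgery* on a closed connected surface $\Sigma\subset S^3-K$ uses a disc $d\subset S^3-K$ with $d\cap\Sigma=\partial d$. We cut $\Sigma$ along $\partial d$, cap off with two copies of $d$, and keep one component. Surgery never raises the genus, and it lowers the genus unless $\partial d$ bounds a disc in $\Sigma$.

## 3. Finding two saddles

**Lemma 1.** *There is a closed connected surface $\Sigma\subset S^3-K$ with the following properties.*

1. *$\Sigma$ is a sphere, a torus, or isotopic to $Q$.*
2. *$\Sigma$ is transverse to $P$ except at two nondegenerate saddle tangencies $u,v$.*
3. *Some sheet $R$ contains $u$ and $v$ and is a regular neighbourhood of the graph $G=R\cap\Sigma$.*

*Proof.* Take a collar $C=P\times[-1,1]$ of $P=P\times\{0\}$, with $P\times[0,1]\subset B_+$, in which $K$, $N(K)$ and $\Delta_\pm$ are vertical. Write $P_s=P\times\{s\}$ and $F=P\cap E$. Let $\Delta'_\pm$ be the closure of $\Delta_\pm-C$.

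The tunnel gives a Morse function $g:E\to[0,\infty)$ that has $g^{-1}(0)=\partial E$ as a regular level and has four critical points, of indices $1,2,2,3$. Its nonempty regular levels are, in order, tori, copies of $Q$, tori and spheres.

Choose two small disjoint discs in an interior regular level. An ambient isotopy of $E$ carries them onto $\Delta'_+$ and $\Delta'_-$, and carries the four critical points off $C$. Modify $g$ by this isotopy.

Let $f_s$ be the restriction of $g$ to $F\times\{s\}$, viewed as a function on $F$. A *level circle* of $f_s$ is a component of a level set that contains no critical point. By construction, $f_{\pm1}$ has a level circle isotopic to $\partial\Delta_\pm$. Level circles persist, up to isotopy, under small perturbations. So we may perturb $g$ near $C$ to make the family $f_s$ generic as in (B), keeping this property and the description of the regular levels of $g$.

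For each isotopy class of essential curves, consider the set of $s$ for which $f_s$ has a level circle in that class. These sets are open in $[-1,1]$. By (A) they are pairwise disjoint, and $-1$ and $1$ lie in different ones. As $[-1,1]$ is connected, **some $f=f_s$ has no essential level circle.**

Cut $F$ along regular levels of $f$, one between each two consecutive critical values. Each cutting circle, and each circle of $\partial F$, bounds a disc in $P$ with at most one puncture. No two of these discs can cover $P$, so any two are nested or disjoint. Removing the interiors of the maximal discs from $P$ leaves one of the pieces of $F$. Call it $R$.

The four punctures lie in different maximal discs. So $R$ has at least four boundary circles, and $\chi(R)\le-2$. On the other hand, the critical points of $f$ in $R$ all have the same value, so there are at most two. By the Poincaré–Hopf formula, $\chi(R)$ is the number of extrema in $R$ minus the number of saddles; a birth–death point contributes zero.

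Therefore $R$ contains exactly two critical points, both saddles, at a common level $t$, and it has exactly four boundary circles. Thus $R$ is a sheet and a regular neighbourhood of $R\cap f^{-1}(t)$.

If necessary, change $g$ slightly near its four critical points, which lie outside $C$, so that $t$ is a regular value of $g$. Put $\Sigma=g^{-1}(t)$. Finally, slide $P_s$ to $P$ by an ambient isotopy preserving $K$. ∎

## 4. Making the surface contain a sheet

Coorient $P$ upwards, towards $B_+$. A tangency between $P$ and a cooriented surface $\Sigma$ is *positive* if the coorientations agree there, and *negative* otherwise.

**Flattening.** *Let $\Gamma\subset\Sigma\cap P$ be a compact graph disjoint from $K$. If all tangencies on $\Gamma$ have the same sign, then an isotopy supported near $\Gamma$ makes $\Sigma$ contain a neighbourhood of $\Gamma$ in $P$.*

To see this, assume the sign is positive. Along $\Gamma$, the sum of the two unit normals is transverse to both surfaces. Extend it to a vector field near $\Gamma$. In flow coordinates for this field, $\Sigma$ is, near $\Gamma$, the graph over $P$ of a function vanishing on $\Gamma$. Multiply this function by a cutoff that vanishes near $\Gamma$.

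**Lemma 2.** *After isotopies and surgeries, the surface $\Sigma$ of Lemma 1 contains a sheet.*

*Proof.* If $u$ and $v$ have the same sign, flatten along $G$ and we are done. Suppose they have opposite signs. We will trade one of them for a tangency of the other sign.

**The nearby levels.** Near each saddle choose coordinates in which $z$ is the collar coordinate and $\Sigma=\{z=x^2-y^2\}$. Fix a small $\varepsilon>0$, and identify $P_{\pm\varepsilon}$ with $P$. Inside $R$, the curves $\Sigma\cap P_{\pm\varepsilon}$ are obtained from $G$ by smoothing both vertices to $x^2-y^2=\pm\varepsilon$.

The graph $G$ cuts $R$ into four collars of its boundary circles. In passing to $P_\varepsilon$, a band $\{x^2-y^2\le\varepsilon\}$ is attached to these collars at each saddle. The two bands lie on opposite sides of $\Sigma$, because the signs are opposite. So $\Sigma\cap P_\varepsilon$ cuts $R$ into two pairs of pants $R_u$ and $R_v$, each containing one band, and possibly some collars.

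Since $R$ is connected and planar, $R_u$ and $R_v$ share exactly one boundary circle $c_+$. Each of their other boundary circles is equal or parallel to a circle of $\partial R$. So $c_+$ is essential, and all other curves of $\Sigma\cap P_\varepsilon$ are inessential. In the same way, $\Sigma\cap P_{-\varepsilon}$ contains exactly one essential curve $c_-$.

The curves $c_+$ and $c_-$ are disjoint near $u$ and $v$, and each runs at most once along each of the four edges of $G$. We can isotope them to cross at most once along each edge, so $i(c_+,c_-)\le4$. By (A), we cannot have both $c_+\simeq\partial\Delta_+$ and $c_-\simeq\partial\Delta_-$. Exchanging up and down if necessary, assume that
$$c:=c_+\ \text{ is not isotopic to }\ \partial\Delta_+.$$
From now on use $P_\varepsilon$ as the bridge sphere $P$; this amounts to a small isotopy of $\Sigma$. The curve $c$ divides $P$ into twice-punctured discs $H_u\supset R_u$ and $H_v\supset R_v$.

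**A disc below each half.** At $v$, the disc
$$\delta_v=\{y=0,\ x^2\le z\le\varepsilon\}$$
lies below $P$. It meets $P$ in the cocore $\alpha_v$ of the band, and it meets $\Sigma$ in the rest of its boundary. Cutting $R_v$ along $\alpha_v$ gives back collars of circles of $\partial R$. Hence $R_v$ deformation retracts to the graph
$$\Gamma_v=\alpha_v\cup(R_v\cap\Sigma).$$
In particular, $\Gamma_v$ is connected, $\alpha_v$ has an end on $c$, and $H_v-\Gamma_v$ consists of two once-punctured open discs. The same holds at $u$.

**A disc above one half.** The inessential curves of $\Sigma\cap P$ bound discs that miss $c$ and have at most one puncture each. So we may isotope $\Delta_+$ in $B_+-K$ until $\partial\Delta_+$ misses these curves and meets $c$ minimally. We may also assume that $\Delta_+$ is transverse to $\Sigma$ and misses the ends of $\alpha_u$ and $\alpha_v$.

By (A), $\partial\Delta_+$ does meet $c$, so $\Delta_+\cap\Sigma$ contains an arc. An outermost arc $\beta$ cuts off a disc $\delta\subset\Delta_+$. The arc $\alpha=\delta\cap P$ has both ends on $c$ and lies in one half of $P$. By the symmetry between $u$ and $v$, say $\alpha\subset H_u$. By minimality, $\alpha$ separates the two punctures of $H_u$.

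Remove the circles of $\delta\cap\Sigma$ by surgeries, innermost first, always keeping the component that contains $c$. This leaves $\Sigma$ unchanged near $\beta$, $\delta_v$ and $\Gamma_v$. Now $\delta\cap\Sigma=\beta$, and $\delta$ is disjoint from $\delta_v$.

**Pressing across the two discs.** Near $\delta$ take coordinates in which
$$P=\{z=0\},\qquad \Sigma=\{z=1-x^2\},\qquad \delta=\{y=0,\ 0\le z\le1-x^2\}.$$
Press $\Sigma$ down onto $\alpha$ by multiplying $1-x^2$ by a cutoff that vanishes near $\alpha$. In the same way, press $\Sigma$ up across $\delta_v$ onto $\alpha_v$. Now $\Sigma$ contains the connected graph $\Gamma=\Gamma_v\cup\alpha$. Its complement in $P$ is four once-punctured open discs, so a regular neighbourhood of $\Gamma$ in $P$ is a sheet.

All tangencies on $\Gamma$ lie in the two coordinate charts, and in each chart $\Sigma$ is a graph over $P$. Coorient $\Sigma$ so that along $c$, before pressing, its positive side faced $H_u$. Then $\delta$ was on the positive side and $\delta_v$ on the negative side. Since $\delta$ lay under its graph and $\delta_v$ lay over its graph, the coorientation points downwards in both charts. So all tangencies on $\Gamma$ are negative. Flatten along $\Gamma$. ∎

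## 5. Proof of the theorem

Let $\Sigma$ be the surface of Lemma 1. Apply Lemma 2 to obtain a surface containing a sheet $R$. Isotope $\Delta_\pm$ so that their boundaries lie in the interior of $R$ and their interiors are transverse to this surface. Remove the circles of intersection with the interiors of $\Delta_\pm$ by surgeries, keeping the component that contains $R$.

The result is a closed connected surface $\Sigma'\supset R$ of genus at most two that misses the interiors of $\Delta_\pm$.

**The rest of $\Sigma'$ is two annuli.** Each circle of $\partial R$ links $K$, so no component of $\Sigma'-\operatorname{int}R$ is a disc. Hence
$$-2\le\chi(\Sigma')=\chi(R)+\chi(\Sigma'-\operatorname{int}R)\le-2.$$
So $\Sigma'$ has genus two, and $\Sigma'=R\cup A_1\cup A_2$ for disjoint annuli $A_1,A_2$.

**$\Sigma'$ is isotopic to $Q$.** Since $\Sigma'$ has genus two, so does $\Sigma$. Thus $\Sigma$ is isotopic to $Q$, and no surgery lowered the genus. Each surgery therefore just replaced a disc $d'$ of the surface by a disc $d$ with the same boundary.

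The sphere $d\cup d'$ bounds a ball in $S^3-K$. Working backwards from $\Sigma'$, every surface in the sequence contains a curve that links $K$, and this curve can be pushed off any disc in the surface. So the part of the surface outside $d'$, which is connected, lies outside the ball. The ball then gives an isotopy that realises the surgery.

**There are six ways to place the annuli.** Let $D_1,\dots,D_4$ be the discs of $P-\operatorname{int}R$, in their order along $K$. Cutting $B_\pm$ along $\Delta_\pm$ gives four cylinders $D^2\times I$. Each has a bridge as its axis and two of the $D_i$ as its ends. Gluing these cylinders along the $D_i$, we see that

> cutting $S^3$ along $R\cup\Delta_+\cup\Delta_-$ gives a solid torus $U$ with core $K$ and meridian discs $D_1,\dots,D_4$.

The circles $\partial D_i$ divide $\partial U$ into four annular *segments*, one for each bridge.

The annuli $A_1,A_2$ are properly embedded in $U-K\cong T^2\times[0,1)$, and their four boundary circles are the $\partial D_i$. They are incompressible, because their cores link $K$. By (C), each $A_j$ is parallel in $U-K$ to an annulus $A_j'\subset\partial U$ made of one, two or three consecutive segments.

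The annuli $A_1,A_2$ are disjoint, and both regions of parallelism miss $K$. So these regions are disjoint or nested, and the same is true of $A_1',A_2'$. As $A_1'$ and $A_2'$ share no boundary circle, there are only two patterns.

* They are two opposite segments. This can happen in two ways.
* One consists of three consecutive segments, and the other is the middle one of these. This can happen in four ways.

By an isotopy of $U-K$ fixing $\partial U$, make $A_1,A_2$ pushed-in copies of $A_1',A_2'$. They are then tubes along the corresponding arcs of $K$. In the first pattern, $\Sigma'$ is $P$ tubed along both upper bridges or both lower bridges, which is type (I). In the second pattern, $\Sigma'$ is of type (II).

So $Q$ is isotopic to the Heegaard surface of $\tau_+$, $\tau_-$ or one of the four $\rho_b$. By (D), the given tunnel is isotopic to that tunnel. ∎
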